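\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,titlesec}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\titleformat{\section}{\normalfont\scshape\centering}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\setlist{topsep=3pt,itemsep=1pt}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem~\ref{thmmain}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
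\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Surf}{\mathsf{Surf}}
\newcommand{\Hbdy}{\mathsf{Hbdy}}
\newcommand{\Sew}{\mathsf{Sew}}
\newcommand{\Graphs}{\mathsf{Graphs}}
\newcommand{\Grpd}{\mathsf{Grpd}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\ModAlg}{\mathsf{ModAlg}}
\newcommand{\CycAlg}{\mathsf{CycAlg}}
\newcommand{\Ext}{\mathsf{Ext}^{\circ}}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\fE}{\mathsf{f}E_2}
\newcommand{\FA}{\mathfrak{F}_{\cA}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\begin{center}
\textbf{\large A Short Proof of the Classification of Modular Functors\\[2pt] via Towers of Groupoids}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
A modular functor is an algebra over an extension of the modular operad of surfaces. Brochier and Woike proved that genus zero restriction identifies the moduli space of modular functors in a symmetric monoidal $(2,1)$-category with the 2-groupoid of connected cyclic framed $E_2$-algebras. Here connected means that handlebodies with the same boundary have isomorphic skein modules. We give a shorter and more elementary proof of this theorem in its full generality. We first show that the extensions in question form an ordinary category: they are strict systems of groupoids whose objects are handlebodies. The morphisms of the universal extension are then given by a limit of sets over a poset of disk configurations. An element of this limit is determined by its value on a single disk, and this fact replaces the coherence arguments of the original proof. Factorization homology enters only through the definition of connectedness, and excision is not needed. We also recover the uniqueness of extensions and the reduction of connectedness to genus one.
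\end{abstract}

\tableofcontents

\section{Introduction and summary}

A \emph{modular functor} attaches to every surface a projective representation of its mapping class group, in such a way that the representation of a sewn surface can be computed from those of the pieces \cite{Seg,Tur,Til,BK}. Modular functors organize the conformal blocks of a conformal field theory. They are also the two-dimensional part of the Reshetikhin--Turaev theories, and they continue to exist for non-semisimple modular categories \cite{Lyu}.

An ordinary two-dimensional topological field theory is the same thing as its genus zero part, a commutative Frobenius algebra \cite{Abr}. Brochier and Woike \cite{BW} found the corresponding statement for modular functors. The genus zero part is now a cyclic framed $E_2$-algebra. It still determines the whole theory, but it has to satisfy a condition in order to extend to higher genus. The purpose of this article is to give a simpler proof of their theorem.

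\subsection{Statement of the main result}
Let $\cS$ be a bicomplete symmetric monoidal $(2,1)$-category whose monoidal product preserves colimits in each variable. A modular functor in $\cS$ is a modular algebra over an extension $\cQ$ of the surface operad $\Surf$. The extension is part of the data. It has connected fibers, it comes with a section in genus zero, and its fibers do not change when a boundary circle is capped off. The last requirement is called \emph{insertion of vacua}. The moduli space $\mathfrak{MF}$ is the classifying space of the $(2,1)$-category of modular functors.

A cyclic framed $E_2$-algebra $\cA$ in $\cS$ extends uniquely to handlebodies \cite{MW24}. For a handlebody $H$ whose boundary surface $\Sigma$ has $n$ boundary circles, this extension yields a map
\[
\Phi_\cA(H):\int_\Sigma\cA\longrightarrow\cA^{\otimes n}
\]
out of factorization homology, the \emph{skein module} of $H$. It is a map of modules over $\int_{\partial\Sigma\times[0,1]}\cA$. The algebra $\cA$ is \emph{connected} if, for every $\Sigma$, the isomorphism class of this module map is independent of $H$. The precise definitions are recalled in Section~\ref{secprelim}.

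\begin{maintheorem}[Classification of modular functors {\cite[Theorem~6.8]{BW}}]
Genus zero restriction is an equivalence from the moduli space $\mathfrak{MF}$ of modular functors in $\cS$ to the 2-groupoid of connected cyclic framed $E_2$-algebras in $\cS$, or equivalently of connected self-dual balanced braided algebras in $\cS$. An inverse sends $\cA$ to the modular functor $\FA$ of Theorem~\ref{thmterminal}.
\end{maintheorem}

\subsection{Summary of the proof}
The proof rests on three observations.
\begin{itemize}
\item Every object of an extension $\cQ$ is isomorphic to the image of a handlebody. All coherence isomorphisms of $\cQ$, and of an algebra over $\cQ$, are therefore prescribed by their values on handlebodies. What remains is a strict system of groupoids, which we call a \emph{tower}. Towers form an ordinary category, and extending $\cA$ to $\cQ$ amounts to giving a morphism from the tower of $\cQ$ to a tower $E_\cA$ that depends only on $\cA$.
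\item For any tower $E$, there is a universal tower $\V E\to E$ admitting insertions of vacua. Its value on a closed surface $M$ is the strict limit of the groupoids $E(M\setminus\varphi)$ over the poset of all disk configurations $\varphi$ in $M$. Because configuration spaces of connected surfaces are connected, a morphism in this limit is determined by its value on one disk in each component. Once the sewing of such morphisms is defined, every tower axiom can be checked on a single configuration.
\item The morphisms of $\V E_\cA$ are exactly the isomorphisms between skein modules.
\end{itemize}
It follows that the category of modular functors extending $\cA$ has a terminal object if $\cA$ is connected, and is empty otherwise. This implies the theorem.

\subsection{Relation to the proof of Brochier and Woike}
The statement, the definitions entering it, and the strategy of exhibiting a terminal extension are those of \cite{BW}. So is the idea of using insertion of vacua to evaluate a modular functor on all disk configurations. We replace the construction of the terminal extension and the proof of its universal property.

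In \cite[Sections~4--6]{BW}, a topological modular operad of module maps out of factorization homology is built by means of excision and then truncated. The fibers of the truncation are identified using homotopy fixed point structures and Hatcher's theorem on diffeomorphism groups of 3-manifolds. Insertion of vacua takes a second application of excision, and universality is proved with iterated homotopy colimits. None of these steps occurs here. After Lemma~\ref{lemstrict}, the construction and its universal property involve only equalities between morphisms of groupoids, and they make no reference to $\cS$ or $\cA$.

We use no result of \cite{BW}. The one substantial input is the extension of cyclic framed $E_2$-algebras to handlebodies (Theorem~\ref{thmansular}). It is an input to \cite{BW} as well, and is needed already to define connectedness. Apart from it, the proof of the main result uses standard facts about handlebodies, the fragmentation lemma for diffeomorphisms, and Quillen's Theorem~A.

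\subsection{Relation to other work}
Andersen and Ueno \cite{AU} proved, in a semisimple setting, that modular functors are determined in genus zero. Obtaining projective representations from isomorphisms of skein modules goes back to Roberts and Masbaum--Roberts \cite{Rob,MR}. We borrow the word \emph{tower} from the similar notion in \cite[Chapter~5]{BK}. A category of surfaces and sewings is used in \cite{FS}, and operads over a set-valued operad are described as functors on its category of elements in \cite{KL}.

The construction $\V$ is modeled on propagation of vacua \cite{TUY} and on the description of conformal blocks by means of all finite configurations at once \cite{BD}. Lemmas~\ref{lemidentity} and~\ref{lemextension} are elementary set-valued instances of descent for Weiss covers \cite{Wei,CG}, and we prove them directly. The action of genus zero surfaces on those of higher genus, which underlies $\V$, also appears in Steinebrunner's genus filtration for algebras over the modular $\infty$-operad of surfaces \cite{Ste}.

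\section{Preliminaries}\label{secprelim}

This section fixes notation and recalls from \cite{MW23,MW24,BW} the definitions that enter the main result.

\subsection{Surfaces, sewings and handlebodies}\label{secsurfaces}
Surfaces are smooth, compact and oriented, may be disconnected, and have parametrized boundary. A surface has \emph{genus zero} if all its components do. A \emph{disk} in a surface $\Sigma$ is an oriented embedding of $\mathbb{D}^2$ into the interior of $\Sigma$. To make cutting and gluing smooth, boundary parametrizations and disks come with the germ of a collar. Diffeomorphisms and isotopies preserve orientations and boundary parametrizations. We suppress the fixed reflection of $\mathbb{S}^1$ by which two boundary circles are glued.

A \emph{configuration} in $\Sigma$ is a finite, possibly empty set $\varphi$ of disjoint disks. Removing their interiors gives a surface $\Sigma\setminus\varphi$. We write $\varphi\le\psi$ if every disk of $\varphi$ either belongs to $\psi$ or lies in the interior of a disk of $\psi$. This is a partial order.

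A \emph{modular operad} \cite{GK,Cos} will be a symmetric monoidal pseudofunctor $\Graphs\to\Grpd$ with an operadic identity, as in \cite[Section~2]{MW23}. The objects of $\Graphs$ are finite disjoint unions of corollas, and its morphisms are graphs prescribing which legs are joined. The operad $\Surf$ sends a corolla to the groupoid of connected surfaces, with boundary circles indexed by the legs, and their mapping classes. The operad $\Hbdy$ is defined in the same way from handlebodies with marked boundary disks. Taking the boundary and removing the marked disks gives a map $\partial:\Hbdy\to\Surf$.

A \emph{sewing} $\sigma:\Sigma\to\Sigma'$ is a map that glues some pairs of boundary circles, possibly none, and then applies a diffeomorphism. Surfaces and sewings, with the diffeomorphism taken up to isotopy, form an ordinary symmetric monoidal category $\Sew$. It is the Grothendieck construction of $\Surf:\Graphs\to\Grpd$. The operadic identity of $\Surf$ is the cylinder. Its unit constraints are the morphisms $C\sqcup\Sigma\to\Sigma$ of $\Sew$ that attach a union $C$ of cylinders to some of the boundary circles of $\Sigma$ and push it into $\Sigma$. We call any representative of such a morphism a \emph{collar sewing}.

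It is classical that $\partial$ is essentially surjective and faithful, and that it is an equivalence in genus zero; see \cite{Hen} for background. Its homotopy fiber over $\Sigma$ is therefore equivalent to a non-empty set $\cF(\Sigma)$, which is a point if $\Sigma$ has genus zero. We call the elements of $\cF(\Sigma)$ the \emph{fillings} of $\Sigma$. A handlebody representing a filling is unique up to unique isomorphism in the fiber, and we do not distinguish between the two. Gluing of handlebodies makes $\cF$ a symmetric monoidal functor from $\Sew$ to sets.

If $H$ is a filling of $\Sigma$ and $\varphi$ is a configuration in $\Sigma$, then marking the disks of $\varphi$ gives a filling $H^\varphi$ of $\Sigma\setminus\varphi$. The map
\begin{equation}\label{eqfillings}
\cF(\Sigma)\longrightarrow\cF(\Sigma\setminus\varphi)\ ,\qquad H\longmapsto H^\varphi
\end{equation}
is a bijection. Its inverse forgets these markings or, equivalently, glues a ball to each disk of $\varphi$.

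\subsection{Modular algebras and ansular functors}\label{secalgebras}
Let $\cS$ be as in the introduction, with monoidal unit $I$. An object $X$ with a non-degenerate symmetric pairing $\kappa$ has a modular endomorphism operad $\End^X_\kappa$, whose value on a corolla with set of legs $L$ is $\cS(I,X^{\otimes L})$. A \emph{modular algebra} over a modular operad $\cQ$ is such a pair $(X,\kappa)$ together with a map $\cQ\to\End^X_\kappa$. Modular $\cQ$-algebras form a 2-groupoid $\ModAlg(\cQ)$. A 1-morphism consists of an equivalence of the underlying objects with pairing and an isomorphism between the two operad maps, compared along this equivalence \cite[Section~2.4 and Proposition~2.18]{MW23}.

Replacing graphs by forests gives cyclic operads and cyclic algebras. We identify the framed $E_2$-operad $\fE$ with the cyclic operad of genus zero surfaces, or of genus zero handlebodies.

\begin{theorem}[Giansiracusa \cite{Gia}, M\"uller--Woike \cite{MW23,MW24}]\label{thmansular}
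As a groupoid-valued modular operad, $\Hbdy$ is the derived modular envelope of $\fE$. Genus zero restriction $\ModAlg(\Hbdy)\to\CycAlg(\fE)$ is an equivalence of 2-groupoids, and both are equivalent to the 2-groupoid of self-dual balanced braided algebras in $\cS$.
\end{theorem}

The $\Hbdy$-algebra $\hA$ corresponding to a cyclic framed $E_2$-algebra $\cA$ is its \emph{ansular functor}. Self-dual balanced braided algebras describe the same structure by generators and relations, which we will not need.

\subsection{The moduli space of modular functors}
An \emph{operad between $\Hbdy$ and $\Surf$} is a modular operad $\cP$ with maps $s:\Hbdy\to\cP$ and $p:\cP\to\Surf$ and an isomorphism $ps\cong\partial$. These form a $(2,1)$-category whose maps are under $\Hbdy$ and over $\Surf$, up to specified compatible isomorphisms. We write $\cP_\Sigma$ for the homotopy fiber of $p$ over $\Sigma$.

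\begin{definition}[{\cite[Section~3]{BW}}]\label{defmf}
The $(2,1)$-category $\Ext(\Surf)$ is the full subcategory of those operads $\cQ$ between $\Hbdy$ and $\Surf$ which have the following two properties.
\begin{enumerate}[label=(\roman*)]
\item Every groupoid $\cQ_\Sigma$ is connected.
\item $\cQ$ \emph{admits insertions of vacua}: for every configuration $\varphi$ in every surface $\Sigma$, the functor $\cQ_{\Sigma\setminus\varphi}\to\cQ_\Sigma$ that glues in the disks of $\varphi$, lifted to $\cQ$ by $s$, is an equivalence.
\end{enumerate}
A \emph{modular functor} is a pair $(\cQ,\cB)$ with $\cQ\in\Ext(\Surf)$ and $\cB\in\ModAlg(\cQ)$. The $(2,1)$-category $\MF$ of modular functors is the Grothendieck construction of $\cQ\mapsto\ModAlg(\cQ)$. Thus a 1-morphism $(\cQ,\cB)\to(\cQ',\cB')$ is a map $u:\cQ\to\cQ'$ in $\Ext(\Surf)$ together with an equivalence $\cB\simeq u^*\cB'$. The \emph{moduli space} $\mathfrak{MF}$ is the geometric realization of the Duskin nerve of $\MF$.
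\end{definition}

In \cite{BW}, the section $s$ is specified either on $\Hbdy$ or in genus zero; these are equivalent by Theorem~\ref{thmansular}. Restriction along the genus zero part of $s$ defines a functor
\[
R:\MF\longrightarrow\CycAlg(\fE)\ .
\]
Its homotopy fiber over $\cA$ is denoted by $\Ext(\cA)$. It is the $(2,1)$-category of extensions of $\cA$ to a modular functor.

\subsection{Handlebody skein modules and connectedness}\label{secskein}
Let $\cA$ be a cyclic framed $E_2$-algebra, and let $\Sigma$ be a connected surface with set of boundary circles $L$. Factorization homology \cite{AF} is the homotopy colimit
\[
\int_\Sigma\cA=\hocolim_\varphi\,\cA^{\otimes\varphi}
\]
over the $\infty$-category of disk embeddings into $\Sigma$. Every morphism of this $\infty$-category is, up to homotopy, an isotopy followed by an inclusion $\varphi\le\psi$. The isotopy extends to an ambient isotopy of $\Sigma$. The inclusion acts by the values of $\cA$ on the genus zero surfaces between $\varphi$ and $\psi$. The empty configuration gives the \emph{distinguished object} $\cO_\Sigma:I\to\int_\Sigma\cA$.

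The algebra $\int_{\partial\Sigma\times[0,1]}\cA$ acts on $\int_\Sigma\cA$ through a collar sewing $j:(\partial\Sigma\times[0,1])\sqcup\Sigma\to\Sigma$. It also acts on $\cA^{\otimes L}$, where a configuration $\chi$ acts by the value of $\cA$ on $(\partial\Sigma\times[0,1])\setminus\chi$.

For a filling $H$ of $\Sigma$, the pairing turns $\hA(H^\varphi)$ into a 1-morphism $\cA^{\otimes\varphi}\to\cA^{\otimes L}$. The handlebodies $H^\varphi$ are related in three ways.
\begin{enumerate}[label=(\alph*)]
\item If $\varphi\le\psi$, then $H^\varphi$ is obtained from $H^\psi$ by gluing on balls.
\item If $f:\Sigma\to\Sigma$ is isotopic to the identity, then it extends to an isomorphism $H^\varphi\to H^{f\varphi}$.
\item If $\chi$ is a configuration in $\partial\Sigma\times[0,1]$, then $H^{j(\chi\sqcup\varphi)}$ is obtained from $H^\varphi$ by gluing on solid cylinders on which the disks of $\chi$ are marked.
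\end{enumerate}
The isomorphisms of handlebodies implicit here are determined by their boundary mapping classes, so they are coherent with each other. After applying $\hA$, those in (a) and (b) make the 1-morphisms $\hA(H^\varphi)$ a cocone. The induced map is the \emph{skein module}
\[
\Phi_\cA(H):\int_\Sigma\cA\longrightarrow\cA^{\otimes L}\ .
\]
The isomorphisms in (c) make it a map of $\int_{\partial\Sigma\times[0,1]}\cA$-modules.

\begin{definition}[{\cite[Section~5]{BW}}]\label{defconnected}
Let $\Omega_\cA(\Sigma)$ be the groupoid of module maps $\int_\Sigma\cA\to\cA^{\otimes L}$ that are isomorphic to some $\Phi_\cA(H)$, with isomorphisms of module maps as morphisms. The algebra $\cA$ is \emph{connected} if $\Omega_\cA(\Sigma)$ is connected for every connected surface $\Sigma$.
\end{definition}

\section{Extensions of the surface operad as towers of groupoids}

In this section we remove the coherence data from the problem, by passing from an operad to the full subgroupoids of its fibers spanned by the handlebodies.

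\subsection{Towers}
We write $1$ for the identity morphism of the unique filling of a genus zero surface.

\begin{definition}
A \emph{tower} is a symmetric monoidal functor $E$ from $\Sew$ to the ordinary category of groupoids, whose underlying functor of object sets is $\cF$, and which satisfies
\begin{equation}\label{equnit}
j_*(1,x)=x
\end{equation}
for every collar sewing $j:C\sqcup\Sigma\to\Sigma$ and every morphism $x$ of $E(\Sigma)$. Here $\sigma_*$ stands for $E(\sigma)$. A \emph{morphism of towers} is a monoidal natural transformation that is the identity on objects. A tower is \emph{connected} if all groupoids $E(\Sigma)$ are connected.
\end{definition}

For an operad $\cP$ between $\Hbdy$ and $\Surf$, let $\cP^\flat(\Sigma)$ be the groupoid with object set $\cF(\Sigma)$ and
\[
\Hom_{\cP^\flat(\Sigma)}(H,H')=\Hom_{\cP_\Sigma}(sH,sH')\ .
\]
We say that $\cP$ is \emph{spanned by handlebodies} if all functors $s:\cF(\Sigma)\to\cP_\Sigma$ are essentially surjective.

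\begin{lemma}\label{lemstrict}
The groupoids $\cP^\flat(\Sigma)$ form a tower, and every tower arises in this way from an operad spanned by handlebodies. If $\cP$ is spanned by handlebodies and $\cP'$ is any operad between $\Hbdy$ and $\Surf$, then $(-)^\flat$ is an equivalence from the groupoid of maps $\cP\to\cP'$ to the set $\Hom(\cP^\flat,\cP'^\flat)$.
\end{lemma}

\begin{proof}
Taking homotopy fibers identifies pseudofunctors $\Graphs\to\Grpd$ over $\Surf$ with pseudofunctors $\Sew\to\Grpd$. The inverse is the Grothendieck construction, performed arity by arity. Both constructions commute with products, so they match symmetric monoidal structures and operadic identities. We may therefore regard $\cP$ as a symmetric monoidal pseudofunctor $\Sigma\mapsto\cP_\Sigma$ with operadic identity, together with a map $s$ from $\cF$.

Transport this structure along the fully faithful functors $\cP^\flat(\Sigma)\to\cP_\Sigma$, using the structure isomorphisms of $s$. For instance, a sewing $\sigma$ acts on morphisms by $\cP(\sigma)$, followed by conjugation with the isomorphisms $\cP(\sigma)sH\cong s\sigma_*H$. Then $\cP^\flat$ is equivalent to the essential image of $s$, and the map $\cF\to\cP^\flat$ is strict. The axioms for this map say that each coherence isomorphism of $\cP^\flat$ has the same components as the corresponding one of $\cF$. These components are identities. Hence $\cP^\flat$ is a symmetric monoidal functor in the ordinary sense, and the naturality of its unit constraint is \eqref{equnit}. Conversely, a tower is a pseudofunctor under $\cF$ of the kind just described, and it is spanned by handlebodies.

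If $\cP$ is spanned by handlebodies, every map $\cP\to\cP'$ lands in the essential image of $s':\cF\to\cP'$. For the last claim we may thus assume that both operads are towers. A map is a monoidal pseudonatural transformation $u$ together with an invertible modification $\beta:us\cong s'$ respecting all the structure. Conjugating $u$ by $\beta$ gives an isomorphic pair in which $\beta$ is the identity. For such a pair, the modification axioms say that all structure isomorphisms of $u$ are identities, so that $u$ is a morphism of towers. A 2-morphism between two such pairs must be compatible with the identity modifications $\beta$, so it is an identity.
\end{proof}

\subsection{Planar inclusions and insertion of vacua}
We call an inclusion of surfaces $S\subset S'$ \emph{planar} if $S'$ is obtained by attaching a genus zero surface $P$ along some of the boundary circles of $S$. For a tower $E$, the sewing $\sigma:P\sqcup S\to S'$ then gives a functor
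\[
E(S)\longrightarrow E(S')\ ,\qquad x\longmapsto\sigma_*(1,x)\ .
\]
We say that $x$ \emph{induces} $\sigma_*(1,x)$. These functors commute with diffeomorphisms and with morphisms of towers. They have two further properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The functor does not change if $P$ is cut into pieces that are attached and sewn together in several steps. Indeed, $E$ is a monoidal functor, and sewing the pieces together takes $1$ to $1$. In particular, inducing is transitive along planar inclusions $S\subset S'\subset S''$ whose composite is planar.
\item\label{P2} If $P$ consists of annuli, each attached along one circle, then the functor is an isomorphism. Indeed, up to diffeomorphisms $\sigma$ is a collar sewing, and \eqref{equnit} applies.
\end{enumerate}

A tower $E$ \emph{admits insertions of vacua} if $E(\Sigma\setminus\varphi)\to E(\Sigma)$ is an isomorphism for all $\Sigma$ and $\varphi$. By \eqref{eqfillings} this functor is bijective on objects, so it is an isomorphism as soon as it is an equivalence. Moreover, an operad with connected fibers is spanned by handlebodies, since every surface has a filling. Lemma~\ref{lemstrict} therefore gives:

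\begin{corollary}\label{corext}
The functor $\cQ\mapsto\cQ^\flat$ is an equivalence from $\Ext(\Surf)$ to the ordinary category of connected towers that admit insertions of vacua. \qed
\end{corollary}

\section{The tower of sections}

We fix a tower $E$. The goal of this section is to construct the universal tower over $E$ that admits insertions of vacua.

\subsection{Sections over a closed surface}
Let $M$ be a closed surface. For configurations $\varphi\le\psi$, the inclusion $M\setminus\psi\subset M\setminus\varphi$ is planar. By \ref{P1}, the groupoids $E(M\setminus\varphi)$ form a presheaf on the poset of configurations in $M$.

\begin{definition}
A \emph{section} over a set $\cU$ of configurations in $M$ is a family of morphisms $\alpha_\varphi$ of $E(M\setminus\varphi)$, for $\varphi\in\cU$, such that $\alpha_\psi$ induces $\alpha_\varphi$ whenever $\varphi\le\psi$. A \emph{section over $M$} is a section over the set of all configurations.
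\end{definition}

We call $\varphi\le\psi$ a \emph{shrinking} of $\psi$ if every disk of $\psi$ contains exactly one disk of $\varphi$. In this case $E(M\setminus\psi)\to E(M\setminus\varphi)$ is an isomorphism by \ref{P2}. A configuration \emph{surrounds} a finite set $X\subset M$ if it covers $X$ and each of its disks contains exactly one point of $X$, which lies in the interior of that disk. A \emph{base} of an open set $W\subset M$ is a downward closed set $\cU$ of configurations in $W$ such that every finite subset of $W$ is surrounded by a member of $\cU$.

\begin{lemma}[Identity principle]\label{lemidentity}
Let $\cU$ be a base of $W$, and suppose that $\varphi\in\cU$ meets every component of $W$. Then two sections over $\cU$ that agree at $\varphi$ are equal.
\end{lemma}

\begin{proof}
Call a finite set $X\subset W$ \emph{good} if the two sections agree at some member of $\cU$ surrounding $X$. They then agree at every such member, because any two of them have a common shrinking. A configuration that surrounds $X$ also surrounds all nearby sets of the same cardinality. Hence the good sets and the remaining sets both form open subsets of the space of $k$-element subsets of $W$.

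Every path component of this space contains a set $X$ lying in the interior of $\varphi$: the points can be moved there one at a time, since a connected open surface stays connected when finitely many points are removed. Such an $X$ is surrounded by some $\chi\le\varphi$, so it is good. Thus all finite subsets of $W$ are good. This proves the claim, because every member of $\cU$ surrounds the set of its centers.
\end{proof}

The next lemma constructs sections. If a configuration $\varphi$ avoids the boundary of a subsurface $S$, we write $\varphi\cap S$ for the set of those disks of $\varphi$ that lie in $S$.

\begin{lemma}[Extension]\label{lemextension}
Let $S_t\subset M$, for $0<t<1$, be planar inclusions such that $S_t$ lies in the interior of $S_r$ whenever $r<t$. Suppose that for each $t$ and each configuration $\varphi$ in $S_t$ we are given a morphism $a_{t,\varphi}$ of $E(S_t\setminus\varphi)$, such that
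\begin{enumerate}[label=\textup{(\roman*)}]
\item $a_{t,\psi}$ induces $a_{t,\varphi}$ if $\varphi\le\psi$;
\item $a_{t,\varphi\cap S_t}$ induces $a_{r,\varphi}$ if $r<t$ and $\varphi$ is a configuration in $S_r$ that avoids $\partial S_t$.
\end{enumerate}
Then there is a section $\beta$ over $M$ such that $a_{t,\varphi\cap S_t}$ induces $\beta_\varphi$ whenever $\varphi$ avoids $\partial S_t$.
\end{lemma}

\begin{proof}
Let $\cU$ be the set of configurations in $M$ that avoid $\partial S_t$ for some $t$. The $\partial S_t$ are pairwise disjoint, so a finite set meets only finitely many of them. Hence $\cU$ is a base of $M$. For $\varphi\in\cU$, define $\beta_\varphi$ as in the statement. By \ref{P1} and (ii), this does not depend on $t$. By \ref{P1} and (i), it is a section over $\cU$.

Now let $\psi$ be any configuration, and let $W$ be its interior. The members of $\cU$ contained in $W$ form a base $\cU_W$ of $W$. Choose a shrinking $\varphi\in\cU_W$ of $\psi$, and let $\beta_\psi$ be the unique morphism of $E(M\setminus\psi)$ that induces $\beta_\varphi$. The morphisms induced by $\beta_\psi$ form a section over $\cU_W$ which agrees with $\beta$ at $\varphi$, and hence everywhere by Lemma~\ref{lemidentity}. Thus $\beta_\psi$ is the unique morphism that induces $\beta_\chi$ for all $\chi\in\cU_W$. This characterization shows that $\beta_\psi$ has its previous value if $\psi\in\cU$. It also shows that $\beta_\psi$ induces $\beta_{\psi'}$ for $\psi'\le\psi$, because the interior of $\psi'$ is contained in $W$.
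\end{proof}

\subsection{The sewing of sections}
For a surface $\Sigma$, let $\overline\Sigma$ be the closed surface obtained by capping off all boundary circles. The caps form a configuration $\delta$ with $\Sigma=\overline\Sigma\setminus\delta$.

\begin{definition}
We define the groupoid
\[
\V E(\Sigma):=\lim_\varphi E\bigl(\,\overline\Sigma\setminus\varphi\bigr)
\]
as the strict limit over the poset of all configurations in $\overline\Sigma$. By \eqref{eqfillings}, its set of objects is $\cF(\Sigma)$. Its morphisms are the sections over $\overline\Sigma$. For such a section $\alpha$ and a configuration $\varphi$ in $\Sigma$, we write
\[
\alpha(\varphi):=\alpha_{\delta\cup\varphi}\ ,
\]
which is a morphism of $E(\Sigma\setminus\varphi)$. We define $\varepsilon:\V E(\Sigma)\to E(\Sigma)$ by $\varepsilon(\alpha)=\alpha(\emptyset)$.
\end{definition}

Lemma~\ref{lemidentity}, applied to $W=\overline\Sigma$, says the following:
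\begin{equation}\label{eqrigid}
\text{If every component of $\Sigma\setminus\varphi$ has boundary, then $\alpha$ is determined by $\alpha(\varphi)$.}
\end{equation}
A sewing $\sigma:\Sigma\to\Sigma'$ takes a configuration $\varphi$ in $\Sigma$ to a configuration $\sigma\varphi$ in $\Sigma'$. It restricts to a sewing $\Sigma\setminus\varphi\to\Sigma'\setminus\sigma\varphi$, which we denote by $\sigma$ as well.

\begin{proposition}\label{proptower}
For every sewing $\sigma:\Sigma\to\Sigma'$ and every morphism $\alpha$ of $\V E(\Sigma)$, there is a unique morphism $\sigma_*\alpha$ of $\V E(\Sigma')$ such that
\begin{equation}\label{eqsew}
(\sigma_*\alpha)(\sigma\varphi)=\sigma_*\bigl(\alpha(\varphi)\bigr)\qquad\text{for all configurations $\varphi$ in $\Sigma$.}
\end{equation}
This makes $\V E$ a tower that admits insertions of vacua, and $\varepsilon:\V E\to E$ a morphism of towers.
\end{proposition}

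\begin{proof}
\begin{enumerate}[label=(\roman*),wide]
\item \emph{Uniqueness and existence.} Uniqueness follows from \eqref{eqrigid}, by taking for $\varphi$ one disk in each component of $\Sigma$.

For existence, enlarge the caps of $\overline\Sigma$ concentrically to configurations $\delta_t$, for $0<t<1$, which decrease to $\delta$ as $t$ tends to $0$. The surfaces $S_t=\overline\Sigma\setminus\delta_t$ exhaust the interior of $\Sigma$. The morphisms $a_{t,\varphi}=\alpha_{\delta_t\cup\varphi}$ satisfy conditions (i) and (ii) of Lemma~\ref{lemextension}, because $\alpha$ is a section and $\delta_r\cup\varphi\le\delta_t\cup(\varphi\cap S_t)$ in the situation of (ii). Now $\sigma$ embeds $S_t$ into $\overline{\Sigma'}$, and the complement consists of disks and annuli. Hence the lemma, applied to $M=\overline{\Sigma'}$, gives a section $\sigma_*\alpha$ over $\overline{\Sigma'}$.

A configuration $\varphi$ in $\Sigma$ lies in $S_t$ for small $t$. Both sides of \eqref{eqsew} are then induced by $a_{t,\varphi}$ along $S_t\setminus\varphi\subset\Sigma'\setminus\sigma\varphi$. For the left side this holds by construction. For the right side it holds by \ref{P1}, since $a_{t,\varphi}$ induces $\alpha(\varphi)$.

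\item \emph{Functoriality.} The uniqueness in \eqref{eqsew} shows that $\sigma_*$ preserves identities and composites, that $\mathrm{id}_*=\mathrm{id}$, and that $(\tau\sigma)_*=\tau_*\sigma_*$. In each case the second candidate satisfies \eqref{eqsew} because $E$ has the property in question. A section over a disjoint union is a tuple of sections over the summands, and uniqueness shows in the same way that this identification is compatible with sewings and with the symmetry. The case $\varphi=\emptyset$ of \eqref{eqsew} says that $\varepsilon$ commutes with $\sigma_*$. In particular, $\sigma_*$ is given by $\cF(\sigma)$ on objects.

\item \emph{Isotopy invariance.} To see that $\sigma_*$ depends only on the class of $\sigma$ in $\Sew$, it suffices to show that $f_*\alpha=\alpha$ if $\Sigma$ is connected and $f:\Sigma\to\Sigma$ is isotopic to the identity. If $\Sigma$ has boundary, put $\varphi=\emptyset$. If $\Sigma$ is closed, the fragmentation lemma \cite[Section~2.1]{Ban} writes $f$ as a finite product of diffeomorphisms, each joined to the identity by an isotopy supported in some disk. We may then assume that $f$ is one of these factors, and let $\varphi$ be a disk outside the support of its isotopy. In both cases $f\varphi=\varphi$, and $f$ restricts to the trivial mapping class of $\Sigma\setminus\varphi$. So \eqref{eqsew} gives $(f_*\alpha)(\varphi)=\alpha(\varphi)$, and \eqref{eqrigid} gives $f_*\alpha=\alpha$.

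\item \emph{Collar sewings.} To verify \eqref{equnit}, we may assume that $\Sigma$ is connected and has boundary. Then $\varepsilon$ is faithful by \eqref{eqrigid}, so \eqref{equnit} for $\V E$ follows from \eqref{equnit} for $E$.

\item \emph{Insertion of vacua.} Capping off $\Sigma\setminus\varphi$ and $\Sigma$ gives the same closed surface, so $\V E(\Sigma\setminus\varphi)$ and $\V E(\Sigma)$ are the same groupoid. We claim that the functor induced by $\Sigma\setminus\varphi\subset\Sigma$ is the identity. Let $\alpha'$ be the image of $\alpha$, and let $\chi$ be a configuration in $\Sigma\setminus\varphi$ that meets every component. By \eqref{eqsew}, $\alpha'_{\delta\cup\chi}$ is induced by $\alpha_{\delta\cup\varphi\cup\chi}$, and therefore equals $\alpha_{\delta\cup\chi}$. Hence $\alpha'=\alpha$ by \eqref{eqrigid}.\qedhere
\end{enumerate}
\end{proof}

\subsection{Universality of the tower of sections}
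The universal property is now a formal consequence.

\begin{theorem}[Universality]\label{thmuniversal}
If a tower $Q$ admits insertions of vacua, then composition with $\varepsilon$ is a bijection
\[
\Hom(Q,\V E)\longrightarrow\Hom(Q,E)\ .
\]
\end{theorem}

\begin{proof}
A morphism $b:Q\to E$ takes sections to sections. By the uniqueness in \eqref{eqsew}, this defines a morphism of towers $\V b:\V Q\to\V E$, and $\varepsilon\circ\V b=b\circ\varepsilon_Q$. All functors in the diagram defining $\V Q(\Sigma)$ are isomorphisms, and the poset of configurations has the least element $\emptyset$. So $\varepsilon_Q:\V Q\to Q$ is an isomorphism, and $\V b\circ\varepsilon_Q^{-1}$ is a preimage of $b$.

By \eqref{eqrigid}, two preimages of $b$ agree on all surfaces without closed components. They then agree on every surface $\Sigma$, because every morphism of $Q(\Sigma)$ is induced from $Q(\Sigma\setminus\varphi)$, where $\varphi$ has a disk in each component.
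\end{proof}

\section{The construction and classification of modular functors}

We now apply Theorem~\ref{thmuniversal} to one particular tower. Let $\cA$ be a cyclic framed $E_2$-algebra with pairing $\kappa$. The map $(\partial,\hA)$ and the first projection make $\Surf\times\End^\cA_\kappa$ an operad between $\Hbdy$ and $\Surf$. We set
\[
E_\cA:=\bigl(\Surf\times\End^\cA_\kappa\bigr)^\flat\ .
\]
A morphism $H\to H'$ in $E_\cA(\Sigma)$ is thus an arbitrary isomorphism $\hA(H)\to\hA(H')$.

\subsection{Sections and skein modules}
The following comparison is the only place where factorization homology appears in the proof.

\begin{proposition}\label{propskein}
For a connected surface $\Sigma$, the assignment $H\mapsto\Phi_\cA(H)$ extends to an equivalence $\V E_\cA(\Sigma)\simeq\Omega_\cA(\Sigma)$, under which $\varepsilon$ is precomposition with $\cO_\Sigma$. In particular, $\cA$ is connected if and only if the tower $\V E_\cA$ is connected.
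\end{proposition}

\begin{proof}
A 2-morphism between maps out of a homotopy colimit in $\cS$ is a family of 2-morphisms between the components of the two cocones, commuting with their structure isomorphisms. Compatibility with module structures is a further equation between 2-morphisms. It can be tested on configurations because $\otimes$ preserves colimits. By Section~\ref{secskein}, an isomorphism of module maps $\Phi_\cA(H)\to\Phi_\cA(H')$ is therefore a family of morphisms $a(\varphi):H^\varphi\to H'^\varphi$ of $E_\cA(\Sigma\setminus\varphi)$, indexed by the configurations in $\Sigma$, such that
\begin{enumerate}[label=(\alph*)]
\item $a(\psi)$ induces $a(\varphi)$ if $\varphi\le\psi$;
\item $a(f\varphi)=f_*a(\varphi)$ if $f$ is isotopic to the identity;
\item $a(j(\chi\sqcup\varphi))=j_*(1,a(\varphi))$ for all configurations $\chi$ in $\partial\Sigma\times[0,1]$.
\end{enumerate}
In the presence of (b), condition (c) holds for every choice of the collar sewing $j$ if it holds for one.

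For a morphism $\alpha:H\to H'$ of $\V E_\cA(\Sigma)$, the family $a(\varphi)=\alpha(\varphi)$ satisfies (a) by definition. Conditions (b) and (c) follow from \eqref{eqsew}, since $f_*\alpha=\alpha$ and $j_*(1,\alpha)=\alpha$ in the tower $\V E_\cA$. This defines a functor $\V E_\cA(\Sigma)\to\Omega_\cA(\Sigma)$. It is essentially surjective by definition and faithful by \eqref{eqrigid}. Precomposition with $\cO_\Sigma$ picks out $a(\emptyset)=\varepsilon(\alpha)$.

To see that the functor is full, let $a$ satisfy (a)--(c). If $\Sigma$ is closed, then (a) says that $a$ is a section. Otherwise, let $j_t:\Sigma\to\Sigma$, for $t\ge0$, be the flow of a vector field that is supported in a collar and is the inward coordinate vector field near $\partial\Sigma$. For $t>0$, the embedding $j_t$ extends to a collar sewing. Put
\[
S_t=j_t(\Sigma)\subset\overline\Sigma\qquad\text{and}\qquad a_{t,j_t\varphi}=(j_t)_*a(\varphi)\ ,
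\]
where $j_t$ is regarded as a diffeomorphism $\Sigma\to S_t$. Condition (i) of Lemma~\ref{lemextension} follows from (a). Condition (ii) follows by applying $(j_r)_*$ to (c) for $j_{t-r}$, since $j_t=j_rj_{t-r}$. The lemma gives a section $\beta$ over $\overline\Sigma$. For a configuration $\varphi$ in $\Sigma$ and small $t$, the morphism $a_{t,\varphi}$ induces $\beta(\varphi)$ by construction, and it induces $a(\varphi)$ by (c). Hence $\beta$ is a preimage of $a$.
\end{proof}

\subsection{Existence and uniqueness of extensions}
We can now describe all extensions of $\cA$. The next result contains \cite[Theorem~6.6]{BW}, which states that the space of extensions is empty or contractible.

\begin{theorem}[Existence and uniqueness of extensions]\label{thmterminal}
The $(2,1)$-category $\Ext(\cA)$ is equivalent to an ordinary category. It is empty if $\cA$ is not connected. If $\cA$ is connected, it has a terminal object $\FA$, given by the tower $\V E_\cA$ and the morphism $\varepsilon:\V E_\cA\to E_\cA$.
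\end{theorem}

\begin{proof}
For $\cQ\in\Ext(\Surf)$, let $\Ext(\cA;\cQ)$ be the homotopy fiber of $\ModAlg(\cQ)\to\CycAlg(\fE)$ over $\cA$. Then $\Ext(\cA)$ is the Grothendieck construction of $\cQ\mapsto\Ext(\cA;\cQ)$.

By Theorem~\ref{thmansular}, $\Ext(\cA;\cQ)$ is also the homotopy fiber of $s^*:\ModAlg(\cQ)\to\ModAlg(\Hbdy)$ over $\hA$. Since $s^*$ leaves the underlying object and its pairing unchanged, this fiber is the groupoid of maps $\cQ\to\End^\cA_\kappa$ under $\Hbdy$. These are the same as maps $\cQ\to\Surf\times\End^\cA_\kappa$ of operads between $\Hbdy$ and $\Surf$. Lemma~\ref{lemstrict} and Theorem~\ref{thmuniversal} now give
\[
\Ext(\cA;\cQ)\simeq\Hom(\cQ^\flat,E_\cA)\cong\Hom(\cQ^\flat,\V E_\cA)\ ,
\]
naturally in $\cQ$. By Corollary~\ref{corext}, $\Ext(\cA)$ is therefore equivalent to the category of morphisms of towers $Q\to\V E_\cA$ in which $Q$ is connected and admits insertions of vacua.

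Morphisms of towers are the identity on objects. So this category is empty unless $\V E_\cA$ is connected. If $\V E_\cA$ is connected, its identity belongs to the category by Proposition~\ref{proptower}, and it is a terminal object. By Proposition~\ref{propskein}, the second case occurs exactly if $\cA$ is connected.
\end{proof}

\begin{remark}
The modular functor $\FA$ is the one denoted by the same symbol in \cite{BW}. By Proposition~\ref{propskein}, its extension has the fibers $\Omega_\cA(\Sigma)$ and acts by evaluation on the distinguished object. On disks lying in the pieces of a sewn surface, the operadic composition of \cite[Section~5.1]{BW} is contraction with $\kappa$. It thus satisfies \eqref{eqsew}, which determines it.
\end{remark}

\subsection{The classification of modular functors}
It remains to let $\cA$ vary.

\begin{theorem}[Classification of modular functors]\label{thmmain}
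Genus zero restriction is an equivalence from the moduli space $\mathfrak{MF}$ of modular functors in $\cS$ to the 2-groupoid of connected cyclic framed $E_2$-algebras in $\cS$, or equivalently of connected self-dual balanced braided algebras in $\cS$. An inverse sends $\cA$ to the modular functor $\FA$ of Theorem~\ref{thmterminal}.
\end{theorem}

\begin{proof}
By Theorem~\ref{thmterminal}, the functor $R$ takes values in the full sub-2-groupoid of connected algebras. Since this target is a 2-groupoid, the comma categories of $R$ are its homotopy fibers $\Ext(\cA)$. Each of them has a terminal object, and hence a contractible nerve. The Duskin nerve of a $(2,1)$-category is an $\infty$-category. By Quillen's Theorem~A, in the form of \cite[Theorem~4.1.3.1 and Proposition~4.1.1.3]{Lur}, a functor of $\infty$-categories with weakly contractible comma categories is a weak homotopy equivalence. So $R$ induces the desired equivalence. The statement about the inverse follows from $R(\FA)\simeq\cA$, and the reformulation in terms of self-dual balanced braided algebras from Theorem~\ref{thmansular}.
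\end{proof}

\begin{remark}
The assumptions on limits and colimits in $\cS$ enter only through Definition~\ref{defconnected} and Proposition~\ref{propskein}. If connectedness of $\cA$ is taken to mean connectedness of the tower $\V E_\cA$, then Theorems~\ref{thmterminal} and~\ref{thmmain} hold, with the same proofs, in every symmetric monoidal $(2,1)$-category.
\end{remark}

\subsection{Reduction of connectedness to genus one}
In \cite[Proposition~5.7]{BW}, connectedness is also characterized by a single condition on the torus $\mathbb{T}^2_1$ with one boundary circle. We include a proof, so that Theorem~\ref{thmmain} is established for either form of the definition. Its first step is the argument of \cite[Lemma~5.6]{BW}.

\begin{proposition}
Let $H$ and $H'$ be fillings of $\mathbb{T}^2_1$ whose handlebody groups together generate the mapping class group $\Map(\mathbb{T}^2_1)$. Then $\cA$ is connected if and only if $\Phi_\cA(H)\cong\Phi_\cA(H')$ as module maps.
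\end{proposition}

\begin{proof}
The condition is necessary by definition. For the converse, put $N=\V E_\cA$. For connected $\Sigma$, the group $\Map(\Sigma)$ acts on $N(\Sigma)$. The action is transitive on objects, since handlebodies with diffeomorphic boundary surfaces are diffeomorphic. So $N(\Sigma)$ is connected as soon as one isomorphism class is fixed by a generating set of $\Map(\Sigma)$. By Proposition~\ref{propskein}, $H$ and $H'$ lie in the same isomorphism class, which is thus fixed by both handlebody groups. Hence $N(\mathbb{T}^2_1)$ is connected.

Sew a closed surface $M$ of genus $g\ge1$ from $g$ copies of $\mathbb{T}^2_1$ and a sphere with $g$ holes, and let $K$ be the standard filling, sewn from fillings of these pieces. Lickorish's $3g-1$ Dehn twists generate $\Map(M)$ \cite[Section~4.4]{FM}. Of their curves, $2g$ lie in the tori, and the other $g-1$ bound disks in $K$. A twist of the second kind fixes $K$. A twist of the first kind changes only the filling of one torus, so it fixes the isomorphism class of $K$ because $N(\mathbb{T}^2_1)$ is connected. Hence $N(M)$ is connected. So is $N(\mathbb{S}^2)$, which has one object. Since $N(\Sigma)=N(\overline\Sigma)$, the tower $N$ is connected, and Proposition~\ref{propskein} finishes the proof.
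\end{proof}

\end{document}
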